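# Price-Level Targeting at the Zero Lower Bound: Existence and Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether price-level targeting pins down a rational expectations equilibrium when the zero lower bound binds recurrently. I give a condition on perfect-foresight responses under which an otherwise linear model has exactly one mean-square bounded equilibrium. The result allows any number of endogenous states, shocks with unbounded support, and arbitrary sunspots. In the New Keynesian model, pure price-level targeting meets the condition at all parameter values. With bounded shocks, every Wicksellian rule has exactly one bounded equilibrium. In contrast, a standard Taylor rule with a small price-level term can have several.

> [T]here are no general results about the conditions for existence and uniqueness of equilibria in dynamic forward-looking models with rational expectations when some variables are subject to occasionally binding constraints.
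>
> **Ascari and Mavroeidis (2022)**

## 1. Introduction

This paper proves that price-level rules deliver a unique stable equilibrium in stochastic New Keynesian economies with a lower bound on the nominal interest rate. The dates at which the bound binds are endogenous, and agents know that it may bind again.

Without the bound, the answer is well known. A Wicksellian rule, which responds positively to the price level and nonnegatively to the output gap, always yields a unique bounded equilibrium (Woodford, 2003; Giannoni, 2014). With the bound, uniqueness has been studied under perfect foresight (Holden, 2023) and with exogenous spells at the bound (Eo and McClung, 2021). Neither approach settles the stochastic problem. Under a Taylor rule, that problem may have no solution or a great many (Ascari and Mavroeidis, 2022).

I establish four results, assuming throughout that the natural nominal rate is positive on average.

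1. A positivity condition on deterministic paths implies that exactly one mean-square bounded equilibrium exists. The shocks may be arbitrarily volatile and need not be bounded. With Markov shocks, the equilibrium is a function of the minimum set of state variables.
2. In the three-equation New Keynesian model, the condition holds for every pure price-level rule. It holds for every nominal GDP level rule if the intertemporal elasticity of substitution is at most one.
3. With bounded shocks, every Wicksellian rule has exactly one bounded equilibrium. Any other solution with bounded inflation and output stays at the lower bound forever with positive probability.
4. A positive response to the price level is not enough for more general rules. Adding a small one to a standard Taylor rule permits multiple equilibria, even under perfect foresight.

The proof of the first result builds a quadratic function of the state from the deterministic model. This function is convex in the variables that can jump, so surprises raise its expected value. Evaluated at the difference between two equilibria, it is a submartingale, and this forces the difference to settle down to a pure shift in the price level. The central bank cannot react to such a shift while it is at the bound. But the Fisher relation requires the nominal rate to be positive on average, so the shift must be zero.

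**Related Literature.** Three lines of work bear on these results. The first concerns equilibrium at the lower bound. Benhabib, Schmitt-Grohé and Uribe (2001) and Mertens and Ravn (2014) construct self-fulfilling liquidity traps. Ascari and Mavroeidis (2022) address the gap described in the epigraph with a determinant test for minimum state variable solutions when shocks take finitely many values. They show that active Taylor rules require restrictions on the support of the shocks. The closest paper is Holden (2023). He characterizes uniqueness of perfect-foresight paths that return to a given steady state, and finds that price-level targeting restores it. He also gives existence conditions under rational expectations. My condition is a uniform version of his positive-definiteness test, and what is new is that it yields both existence and uniqueness in the stochastic model.

The second line concerns nominal anchors. Eggertsson and Woodford (2003) make the welfare case for price-level targets at the bound. Eo and McClung (2021) find that such targets promote determinacy when the bound is an exogenous Markov regime. Armenter (2018) shows that assigning a nominal target to a discretionary central bank leaves multiple equilibria. Holden (2024) obtains determinacy, with extensions to the bound, from rules that respond one for one to the real rate and so separate inflation from the rest of the model. Diba and Loisel (2021) prove local determinacy when the central bank sets the quantity of reserves and the interest paid on them. Section 4.2 extends that conclusion to a nonlinear reserve demand curve and large shocks.

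The third line supplies techniques. The quadratic function is a storage function in the sense of Willems (1972). Hu and Peng (1995) use monotonicity to solve forward-backward stochastic equations, and my finite-horizon step uses the contraction argument of Lions and Stampacchia (1967). The additional difficulty here is the infinite horizon: monotonicity controls changes in the price level, but not the level itself.

Section 2 gives two examples of multiplicity. Section 3 states the general results, Section 4 applies them, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2. Motivating Examples

Let $p_t$ be the log price level relative to a target path with constant inflation, and let $\pi_t=p_t-p_{t-1}$. Let $x_t$ be the output gap and $i_t$ the nominal rate. The natural nominal rate $r_t$ is the natural real rate plus target inflation, and its long-run mean is $\bar r>0$. Given $p_{-1}$, the New Keynesian model is

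$$\pi_t=\beta E_t\pi_{t+1}+\kappa x_t+u_t, \tag{1}$$

$$x_t=E_tx_{t+1}-\sigma(i_t-E_t\pi_{t+1}-r_t), \tag{2}$$

$$i_t=\max\{0,s_t\},\qquad s_t=\nu_t+\phi_pp_t+\phi_\pi\pi_t+\phi_xx_t. \tag{3}$$

Here $\beta\in(0,1)$, $\kappa,\sigma,\phi_p>0$ and $\phi_\pi,\phi_x\ge0$. The variable $s_t$ is the shadow rate, and $\nu_t$ contains its intercept and any policy shock. The rule is *Wicksellian* if $\phi_\pi=0$. I write $k=\kappa\sigma$ and $\phi_y=\sigma\phi_x$. An equilibrium is a solution whose second moments are bounded over time.

**Observation 1.** *Suppose*

$$\big(1+k+\beta(1+\phi_y)\big)^2<4\beta(1+\phi_y+k\phi_\pi). \tag{4}$$

*For every sufficiently small $\phi_p>0$, there are deterministic shocks lasting finitely many periods under which (1)–(3) has two bounded equilibria with $p_{-1}=0$. Both converge to the steady state with $i=\bar r$.*

Condition (4) says that the model has complex roots under the Taylor rule alone. It holds for $\beta=0.99$, $\sigma=1$, $\kappa=0.1$, $\phi_\pi=1.5$ and $\phi_x=0.125$, where its two sides are $4.90$ and $5.05$. A spell at the bound amplifies news about the future, and complex roots can reverse the sign of that news between two spells. Carlstrom, Fuerst and Paustian (2015) find related reversals under an interest rate peg.

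**Observation 2.** *Let prices be flexible, so that (1) is replaced by $x_t=0$. For bounded deterministic shocks there is at most one deterministic equilibrium. If $\phi_p<\phi_\pi-\tfrac12$, however, there is a two-state Markov shock with a continuum of equilibria. In each of them $p_t\to0$ almost surely and in mean square.*

In the additional equilibria, deflation accelerates for as long as a low state lasts. Long spells are rare enough to keep the variance bounded. Uniqueness under perfect foresight therefore does not imply uniqueness in the stochastic model, and a stronger condition is needed.

## 3. Model

Time is $t=0,1,\dots$, and $E_t$ is expectation conditional on $\mathcal F_t$. The filtration may contain any sunspots. All processes are adapted. A process is *bounded* if a single constant bounds it almost surely at all dates.

### 3.1 The Environment

Let $z_t$ be minus the log marginal utility of a dollar, net of trend. Let $X_t\in\mathbb R^n$ collect the other endogenous variables, including the shadow rate. The model is

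$$z_t=E_tz_{t+1}-(i_t-r_t), \tag{5}$$

$$A_1E_tX_{t+1}+A_0X_t+A_{-1}X_{t-1}+Dz_t+\varepsilon_t=0, \tag{6}$$

$$i_t=f(s_t),\qquad s_t=e'X_t. \tag{7}$$

The initial state $X_{-1}$ is $\mathcal F_0$-measurable and square integrable. Equation (5) is the Euler equation for nominal bonds. Equation (6) can accommodate capital, habits, sticky wages and policy inertia. In (1)–(3), $z_t=p_t+x_t/\sigma$ and $X_t=(p_t,s_t)$.

**Assumption 1.**

(a) *The natural rate is $r_t=\bar r+h_t-E_th_{t+1}$, with $\bar r>0$. There are a process $U$ with $EU_0<\infty$ and constants $\delta\in(0,1)$ and $b>0$ such that*

$$1+h_t^2+|\varepsilon_t|^2\le U_t,\qquad E_tU_{t+1}\le\delta U_t+b.$$

(b) *The function $f:\mathbb R\to[0,\infty)$ is nondecreasing and 1-Lipschitz, is strictly increasing on $\{f>0\}$, and takes the value $\bar r$.*

Part (a) covers shocks that are affine in a stable vector autoregression with a square-integrable initial state and innovations of bounded conditional variance. Take $h_t=\sum_{j\ge0}E_t(r_{t+j}-\bar r)$ and let $U_t$ be a quadratic Lyapunov function. Gaussian shocks of any variance are thus allowed, as are finite Markov chains with one recurrent class. I say that *shocks are bounded* if $h$, $\varepsilon$ and $X_{-1}$ are bounded. Part (b) covers $f(s)=\max\{0,s\}$.

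**Assumption 2.** *There is a matrix $P$ with $A_1P^2+A_0P+A_{-1}=0$ such that $A_1P+A_0$ is invertible, and both $P$ and $G=-(A_1P+A_0)^{-1}A_1$ have spectral radius below one.*

This is the usual saddle-path condition for the linear block (6), with $z$ treated as exogenous. It does not involve the bound.

### 3.2 The Positivity Condition

Let $H=-(A_1P+A_0)^{-1}D$. For a deterministic sequence $z$ with finitely many nonzero terms, define

$$X_{-1}=0,\qquad X_t=PX_{t-1}+\sum_{j\ge0}G^jHz_{t+j},\qquad (Kz)_t=e'X_t.$$

Thus $Kz$ is the perfect-foresight response of the shadow rate to $z$. By (5), the response of the actual rate is $v_t=z_{t+1}-z_t$.

**Assumption 3.** *There is $c_0>0$ such that, for every such sequence,*

$$\sum_{t\ge0}v_t\big(v_t-(Kz)_t\big)\ \ge\ c_0\Big(z_0^2+\sum_{t\ge0}v_t^2\Big). \tag{8}$$

The sequence $v-Kz$ is an announced deviation from the linear rule. Assumption 3 requires such deviations to covary positively with the interest rates they produce. The left side is the quadratic form of Holden's (2023) matrix of responses to news shocks. The remark after Lemma 1 shows that (8) is equivalent to a finite system of linear matrix inequalities.

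### 3.3 Equilibrium

**Definition 1.** *An equilibrium is a process $(X,z)$ that satisfies (5)–(7) almost surely and has $\sup_tE(|X_t|^2+z_t^2)<\infty$.*

**Proposition 1.** *Under Assumptions 1–3, there is exactly one equilibrium for every $X_{-1}$.*

Proposition 1 places no restriction on how often the natural rate is negative, or on how negative it becomes. Some restriction on its mean is unavoidable. If $\bar r<0$, then (5) and $i_t\ge0$ force $Ez_t\to\infty$.

**Proposition 2.** *Under Assumptions 1–3, there are constants $C$ and $\rho\in(0,1)$ with the following properties.*

(i) *Equilibria with the same shocks and initial states $X_{-1}$ and $\tilde X_{-1}$ satisfy*

$$E_0\big(|X_t-\tilde X_t|^2+|z_t-\tilde z_t|^2\big)\le C\rho^t|X_{-1}-\tilde X_{-1}|^2.$$

(ii) *Almost surely,*

$$|X_t|+|z_t|\le C\Big(\rho^t|X_{-1}|+\sum_{j=0}^t\rho^{t-j}\sqrt{U_j}\Big).$$

*In particular, the equilibrium is bounded if shocks are bounded.*

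(iii) *Suppose $(h_t,\varepsilon_t,U_t)$ is a Borel function of $\omega_t\in\mathbb R^d$, a time-homogeneous Markov chain relative to $(\mathcal F_t)$. Suppose the inequalities of Assumption 1(a) hold at every state. Then $(X_t,z_t)=\Gamma(X_{t-1},\omega_t)$ for a Borel function $\Gamma$.*

Part (i) says that initial conditions are forgotten at a geometric rate, however often the bound binds. Part (iii) says that the policy function sought by global solution methods exists, and that sunspots play no role.

## 4. Application to the New Keynesian Model

### 4.1 Price-Level Rules

Return to (1)–(3), and let Assumption 1(a) hold with $\varepsilon_t=(u_t,\nu_t)$.

**Proposition 3.**

(i) *If $\sigma\phi_x\le\phi_p$ and $\phi_\pi^2<2\phi_p$, then Assumptions 2 and 3 hold. Hence there is exactly one equilibrium, and Proposition 2 applies.*

(ii) *If $\sigma\phi_x\ge\phi_p+\phi_\pi$ and shocks are bounded, there is exactly one bounded equilibrium.*

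*In particular, with bounded shocks, every Wicksellian rule has exactly one bounded equilibrium.*

Neither condition involves $\beta$ or $\kappa$. Part (i) covers every pure price-level rule. It also covers nominal GDP level rules, $\phi_x=\phi_p$ and $\phi_\pi=0$, when $\sigma\le1$.

Observation 1 shows that some restriction on $\phi_\pi$ is needed. The proof of part (i) also applies with flexible prices, and in that case the constant 2 cannot be raised. At $\phi_\pi=1$, equilibrium is always unique if $\phi_p>\frac12$, while Observation 2 gives multiplicity whenever $\phi_p<\frac12$.

Definition 1 requires the price level to be stable around its target path. The next result identifies what this requirement excludes.

**Proposition 4.** *Let shocks be bounded, and let the rule satisfy either condition of Proposition 3. Among solutions of (1)–(3) with bounded $\pi$ and $x$, the bounded equilibrium is the only one in which, almost surely, $i_t>0$ infinitely often. In every other such solution there is positive probability that $i_t=0$ for all large $t$ and $p_t/t\to-\bar r$.*

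The excluded solutions are the permanent traps of Benhabib, Schmitt-Grohé and Uribe (2001). Agents need not believe that the economy will leave the bound for good. It is enough that they believe each spell will end.

### 4.2 A Fixed Supply of Reserves

Suppose the central bank pays a constant rate on reserves and chooses their nominal quantity. Measure $i_t$ and $r_t$ relative to that rate. Let $m_t$ be log reserves, net of trend and of shifts in demand. The inverse demand for reserves replaces (3):

$$i_t=f(p_t+\chi x_t-m_t).$$

Let $f$ satisfy Assumption 1(b), except that its Lipschitz constant may be any $\Lambda>0$. Demand may become satiated or may approach the floor smoothly. Rescaling the argument of $f$ gives (7) with $\phi_p=\Lambda$, $\phi_x=\Lambda\chi$, $\phi_\pi=0$ and $\nu_t=-\Lambda m_t$.

Assumptions 2 and 3 do not involve $f$. By Propositions 1 and 3(i), equilibrium therefore exists and is unique whenever $0\le\sigma\chi\le1$ and the shocks, including $m_t$, satisfy Assumption 1(a).

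### 4.3 Heterogeneous Price Stickiness

Consider finitely many sectors with weights $a_j>0$ summing to one, and let $p_t=\sum_ja_jp_{j,t}$. Replace (1) by

$$\pi_{j,t}=\beta E_t\pi_{j,t+1}+\kappa_j\big[x_t+\eta(p_t-p_{j,t})\big]+u_{j,t},\qquad \kappa_j,\eta>0.$$

Each sectoral price is now an endogenous state.

**Proposition 5.** *Proposition 3 holds in this economy under the same conditions on the rule.*

## 5. Concluding Remarks

The determinacy of Wicksellian rules survives the zero lower bound, provided the natural nominal rate is positive on average. Pure price-level targeting needs no restriction on the support of the shocks. For larger models, a finite test on the coefficient matrices gives the same conclusion.

Three questions remain. First, Assumption 3 is sufficient, and I do not claim that it is necessary. Proposition 3 and Observation 1 leave some rules with $\phi_\pi>0$ unclassified. Second, when $\sigma\phi_x>\phi_p$, Proposition 3 treats only bounded shocks and bounded equilibria. Third, the Euler equation and the Phillips curve are log-linear here, and the fully nonlinear model would need a different argument.

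## Appendix: Proofs

The constants $c>0$, $C<\infty$ and $\rho\in(0,1)$ may change from line to line. Unless stated otherwise, they depend only on the coefficient matrices, $f$, $\bar r$, $\delta$ and $b$. For deterministic sequences, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2$ over $t\ge0$.

### A.1 The Storage Function

Define

$$\bar W=(I-G)^{-1}H,\qquad \bar X=(I-P)^{-1}\bar W,\qquad \psi=e'\bar X.$$

The space of *states* is

$$\mathcal S=\big\{S=(X,W,z)\in\mathbb R^{2n+1}:\ W-Hz\in\operatorname{span}\{G^jH:j\ge1\}\big\}.$$

It contains $\bar S=(\bar X,\bar W,1)$. The *jumps* are the subspace $\mathcal J\subset\mathcal S$ on which $X=0$. Put

$$\xi(S)=(X-\bar Xz,\ W-\bar Wz),$$

so that $S=z\bar S+(\xi(S),0)$. A pair $(S,S^*)\in\mathcal S^2$ is a *transition* if $X^*=PX+W$ and $W=Hz+GW^*$.

**Lemma 1.** *Under Assumptions 2 and 3, $\psi>0$, and there is a quadratic form $V$ on $\mathcal S$ with the following properties.*

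(a) $V(S)\ge c|S|^2-C|X|^2$.

(b) $V(X,0,0)\le0$.

(c) *For every transition, with $v=z^*-z$,*

$$V(S^*)-V(S)\ge v(e'X^*-v)+c\big(v^2+|\xi(S)|^2+|\xi(S^*)|^2\big).$$

(d) $V(S)=\frac\psi2z^2+V(\xi(S),0)\ge c|S|^2-C|\xi(S)|^2$.

**Proof.** A *path* consists of a vector $X_{-1}$ and a finitely supported deterministic sequence $z$. Along a path, set

$$W_t=\sum_{j\ge0}G^jHz_{t+j},\qquad X_t=PX_{t-1}+W_t,\qquad S_t=(X_{t-1},W_t,z_t),\qquad v_t=z_{t+1}-z_t.$$

Consecutive states form transitions, and $S_t\to0$. The linear map from paths to $S_0$ is onto $\mathcal S$. Writing $\xi_t=\xi(S_t)=(\hat X_t,\hat W_t)$, we have

$$\hat W_t=G(\hat W_{t+1}+\bar Wv_t),\qquad \hat X_{t+1}=P\hat X_t+\hat W_t-\bar Xv_t.$$

Solve the first equation forward and the second backward. Since $G$ and $P$ are stable,

$$\sum_t|\xi_t|^2\le C\big(|X_{-1}|^2+z_0^2+\|v\|^2\big). \tag{9}$$

Also $e'X_t=(Kz)_t+e'P^{t+1}X_{-1}$. Define

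$$Q=\sum_t\Big[v_t(v_t-e'X_t)-c_1\big(v_t^2+|\xi_t|^2+|\xi_{t+1}|^2\big)\Big].$$

For small enough $c_1>0$, (8), (9) and Young's inequality give

$$Q\ge\tfrac{c_0}4\big(z_0^2+\|v\|^2\big)-C|X_{-1}|^2. \tag{10}$$

Let $V(S)$ be the infimum of $Q$ over paths with $S_0=S$. It is finite by (10).

To see that $V$ is quadratic, choose a path $\gamma(S)$ starting at $S$ that depends linearly on $S$. By (10), the bilinear form $Q(\cdot,\cdot)$ is an inner product on the paths starting at $0$. Because the infimum is finite, $Q(\gamma(S),\cdot)$ is a bounded functional on that space. Then $V(S)$ equals $Q(\gamma(S))$ minus the squared norm of this functional, and both terms are quadratic in $S$.

Part (a) follows from (9) and (10). Part (b) follows by taking $z\equiv0$. For (c), prepend $S$ to any path starting at $S^*$ and take the infimum.

For (d), add $\theta(\bar S,\bar S)$ to a transition. The result is a transition with the same $v$, $\xi(S)$ and $\xi(S^*)$. Both sides of (c) are affine in $\theta\in\mathbb R$, so their slopes agree:

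$$2V(\bar S,S^*-S)=\psi v.$$

Summing along a path gives $2V(\bar S,S)=\psi z$ for every $S$, which is the identity in (d). At the jump $(0,\bar W,1)$, this identity together with (a) and (b) gives

$$0<V(0,\bar W,1)=\tfrac\psi2+V(-\bar X,0,0)\le\tfrac\psi2.$$

So $\psi>0$, and the inequality in (d) follows. ∎

*Remark.* Conversely, suppose a quadratic form is positive definite on $\mathcal J$ and satisfies (c). Summing (c) along a path with $X_{-1}=0$ gives (8). These two requirements are linear matrix inequalities in $V$ and $c$.

### A.2 The Stochastic System

Choose $\bar s$ with $f(\bar s)=\bar r$, and let $g(s)=f(\bar s+s)-\bar r$. In this section and the next, replace $z_t$ by $z_t-h_t-\bar s/\psi$ and $X_t$ by $X_t-\bar X\bar s/\psi$. Solving (6) forward with Assumption 2 shows that, for mean-square bounded processes, (5)–(7) is equivalent to

$$X_t=PX_{t-1}+W_t+w_t,\qquad W_t=\sum_{j\ge0}G^jHE_tz_{t+j}, \tag{11}$$

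$$v_t=g(s_t),\qquad\text{where } v_t=E_tz_{t+1}-z_t\ \text{ and }\ s_t=e'X_t. \tag{12}$$

The exogenous term is

$$w_t=\sum_{j\ge0}G^jE_t\big[Hh_{t+j}-(A_1P+A_0)^{-1}\varepsilon_{t+j}\big].$$

Since $U_t\ge1$, Assumption 1 gives $E_tU_{t+j}\le CU_t$ for all $j$. Hence $|w_t|^2\le CU_t$.

Write $S_t=(X_{t-1},W_t,z_t)\in\mathcal S$, $\xi_t=\xi(S_t)=(\hat X_t,\hat W_t)$ and $V_t=V(S_t)$. Equation (11) implies

$$s_t=\psi z_t+e'(P\hat X_t+\hat W_t+w_t). \tag{13}$$

**Lemma 2.** *Let a mean-square bounded process satisfy (11). Put $Y_t=E_tS_{t+1}$ and $J_{t+1}=S_{t+1}-Y_t$. Then $J_{t+1}\in\mathcal J$, and*

$$V(Y_t)-V_t\ge v_t(s_t-v_t)+c\big(v_t^2+|\xi_t|^2+|\xi(Y_t)|^2\big)-C|w_t|^2, \tag{14}$$

$$E_tV_{t+1}\ge V(Y_t)+cE_t|J_{t+1}|^2. \tag{15}$$

**Proof.** Let $S^*=Y_t-(w_t,0,0)$. Then $(S_t,S^*)$ is a transition with $e'X^*=s_t-e'w_t$. By the identity in Lemma 1(d),

$$V(Y_t)\ge V(S^*)-C|w_t|\big(|\xi(S^*)|+|w_t|\big).$$

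Combine this with Lemma 1(c) and Young's inequality, and use $|\xi(S^*)|^2\ge\frac12|\xi(Y_t)|^2-|w_t|^2$. This gives (14).

Since $X_t$ is known at $t$, $J_{t+1}$ is a jump. Moreover $E_tV_{t+1}=V(Y_t)+E_tV(J_{t+1})$, so Lemma 1(a) gives (15). ∎

The next lemma solves a truncated problem, with a bound that does not depend on the horizon.

**Lemma 3.** *For each $T\ge1$, there is a unique square-integrable process that has $z_t=0$ for $t\ge T$, satisfies (11) for all $t$, and satisfies (12) for $t<T$. With $C$ and $\rho$ independent of $T$,*

$$E_0|S_t|^2\le C\big(\rho^t|X_{-1}|^2+U_0\big),\qquad t<T. \tag{16}$$

**Proof. Part 1** (Existence and uniqueness). Work in the Hilbert space of adapted vectors $v=(v_0,\dots,v_{T-1})$ with inner product $\sum_tEv_t\tilde v_t$. Each $v$ determines $z_t=-E_t\sum_{j=t}^{T-1}v_j$. Equation (11) then gives $s=s^0+\mathcal Kv$, where $\mathcal K$ is a bounded linear operator and $s^0$ depends only on $X_{-1}$ and $w$.

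Apply Lemma 2 with $X_{-1}=0$ and $w=0$. Then $S_0\in\mathcal J$ and $S_T=(X_{T-1},0,0)$, so Lemma 1(a) and (b) give

$$\langle v,\mathcal Kv-v\rangle+c\|v\|^2\le EV_T-EV_0\le0.$$

Consequently

$$\|I-\tau(I-\mathcal K)\|^2\le1-2c\tau+\tau^2\|I-\mathcal K\|^2<1$$

for some $\tau\in(0,1)$ that depends only on $T$ and the matrices.

For $a\in\mathbb R$, let $R(a)=g(s)$, where $s$ is the unique solution of $\tau s+(1-\tau)g(s)=a$. Since $g$ is nondecreasing and 1-Lipschitz, $R$ is 1-Lipschitz. The equation $v=g(s^0+\mathcal Kv)$ is equivalent to

$$v=R\big((1-\tau)v+\tau(s^0+\mathcal Kv)\big). \tag{17}$$

The right side is a contraction, so there is exactly one solution.

**Part 2** (An upper bound on $V_t$). Let $t<T$. Since $g(0)=0$, we have $v_t(s_t-v_t)\ge0$. Taking $c\le1$ in (14),

$$v_t(s_t-v_t)+cv_t^2\ge c\,g(s_t)s_t\ge c\min\{g(1),-g(-1)\}\,(|s_t|-1).$$

The minimum is positive by Assumption 1(b). By (13),

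$$\sqrt{V_t^+}\le C|S_t|\le C(|s_t|+|\xi_t|+|w_t|).$$

Lemma 2 and Young's inequality therefore give fixed constants $c_2,C_2>0$ with

$$E_tV_{t+1}\ge V_t+c_2\sqrt{V_t^+}+c_2|\xi_t|^2-C_2U_t. \tag{18}$$

Set $C_3=C_2/(1-\delta)$ and $\bar U_t=(C_3b/c_2)^2+C_3U_t$. Then

$$E_t\bar U_{t+1}+C_2U_t\le\bar U_t+C_3b\le\bar U_t+c_2\sqrt{\bar U_t}. \tag{19}$$

We have $V_T\le0\le\bar U_T$, and $a\mapsto a+c_2\sqrt{a^+}$ is strictly increasing. Backward induction using (18) and (19) gives $V_t\le\bar U_t$ for all $t\le T$.

**Part 3** (Stability). Let $L_t=\bar U_t-V_t\ge0$. Lemma 1(d) gives $L_t\le C(U_t+|\xi_t|^2)$. By (18) and (19), for $t<T$,

$$0\le E_tL_{t+1}\le L_t-c_2|\xi_t|^2+C_3b\le\rho L_t+CU_t.$$

Hence $E_0L_t\le\rho^tL_0+CU_0$ and $|\xi_t|^2\le C(L_t+1)$. Lemma 1(d) and $V_t\le\bar U_t$ give $|S_t|^2\le C(U_t+|\xi_t|^2)$. Finally, Lemma 1(a) gives $L_0\le C(U_0+|X_{-1}|^2)$. Together these prove (16). ∎

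The last lemma shows that distant terminal conditions do not matter.

**Lemma 4.** *For each $N$, let $S^N$ and $\tilde S^N$ be mean-square bounded processes that satisfy (11) for all $t$ and (12) for $t<N$, with the same $w$. Suppose their second moments at dates $t\le N$ are bounded by a constant $M$ independent of $N$. Then, for every fixed $t_0$,*

$$V\big(S^N_{t_0}-\tilde S^N_{t_0}\big)^+\to0\quad\text{in probability as }N\to\infty.$$

**Proof.** Drop the index $N$, and let $\Delta$ denote the difference between the two processes. The process $\Delta S$ satisfies (11) with $w=0$. For $t<N$, the monotonicity and Lipschitz property of $g$ give

$$\Delta v_t(\Delta s_t-\Delta v_t)\ge0. \tag{20}$$

In this proof $V_t$, $Y_t$ and $J_{t+1}$ refer to $\Delta S$.

**Part 1** (For some $\alpha\in(\frac12,1)$, the process $(V_t^+)^\alpha$, $t\le N$, is a submartingale). It suffices to check the submartingale inequality on $\{V_t>0\}$. On that event, (14) and (20) give

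$$V(Y_t)\ge V_t+c|\xi(Y_t)|^2>0.$$

With Lemma 1(d), this implies $|Y_t|^2\le CV(Y_t)$. Let $l=2V(Y_t,J_{t+1})/V(Y_t)$. Since $V$ is positive definite on $\mathcal J$,

$$l^2\le C\,\frac{|Y_t|^2|J_{t+1}|^2}{V(Y_t)^2}\le C\,\frac{V(J_{t+1})}{V(Y_t)}.$$

So there is a constant $\alpha\in(\frac12,1)$ such that

$$V_{t+1}\ge V(Y_t)\big(1+l+(1-\alpha)l^2\big).$$

If $1+\alpha l>0$, concavity of the power $1/\alpha-1\in(0,1)$ gives

$$(1+\alpha l)^{1/\alpha}\le(1+\alpha l)\big(1+(1-\alpha)l\big)\le1+l+(1-\alpha)l^2.$$

Thus $(V_{t+1}^+)^\alpha\ge V(Y_t)^\alpha(1+\alpha l)$. The same inequality is trivial if $1+\alpha l\le0$. Since $E_tl=0$, we obtain $E_t(V_{t+1}^+)^\alpha\ge V(Y_t)^\alpha\ge V_t^\alpha$.

**Part 2** (The difference is nearly constant over some block). From here on $C$ may depend on $M$. Summing (14) and (15), and using (20),

$$\sum_{t<N}E\big[(\Delta v_t)^2+|\Delta\xi_t|^2+|J_{t+1}|^2\big]\le C.$$

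Fix $m\ge1$. The dates $t_0,\dots,N-1$ contain $\lfloor(N-t_0)/m\rfloor$ disjoint blocks of length $m$. We can therefore choose a nonrandom block $B_N=\{\tau,\dots,\tau+m-1\}$, with $\tau\ge t_0$, whose contribution to the sum tends to zero as $N\to\infty$.

The increment $\Delta z_{t+1}-\Delta z_t$ equals $\Delta v_t$ plus a coordinate of $J_{t+1}$. Together with (13), this gives

$$\max_{t\in B_N}|\Delta v_t|\to0,\qquad\max_{t\in B_N}|\Delta s_t-\psi\Delta z_\tau|\to0,\qquad\Delta\xi_\tau\to0\quad\text{in }L^2. \tag{21}$$

**Part 3** (The constant is nearly zero). For the first of the two processes,

$$\sum_{t\in B_N}v_t=z_{\tau+m}-z_\tau-\sum_{t\in B_N}(z_{t+1}-E_tz_{t+1}).$$

Forecast errors are orthogonal, so the second moment of the right side is at most $Cm$. By Chebyshev's inequality, with probability at least $1-C/m$ some $t\in B_N$ has $g(s_t)=v_t\ge-\bar r/2$.

For any $\epsilon>0$ and $\Lambda<\infty$, Assumption 1(b) and compactness give

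$$\inf\big\{|g(s)-g(\tilde s)|:\ |s|\le\Lambda,\ g(s)\ge-\bar r/2,\ |s-\tilde s|\ge\epsilon\big\}>0.$$

Also $\Pr(\max_{t\in B_N}|s_t|>\Lambda)\le Cm/\Lambda^2$. Hence (21) implies

$$\limsup_N\Pr(\psi|\Delta z_\tau|>2\epsilon)\le C/m+Cm/\Lambda^2.$$

Let $\Lambda\to\infty$. Hölder's inequality then gives

$$\limsup_NE|\Delta z_\tau|^{2\alpha}\le(2\epsilon/\psi)^{2\alpha}+Cm^{\alpha-1}.$$

Let $\epsilon\to0$, and use Part 1 and (21):

$$\limsup_NE(V_{t_0}^+)^\alpha\le C\limsup_NE|\Delta S_\tau|^{2\alpha}\le Cm^{\alpha-1}.$$

Since $m$ is arbitrary, the lemma follows. ∎

### A.3 The General Results

**Proof of Proposition 1. Part 1** (Existence). Let $S^T$ be the process of Lemma 3. Take any two sequences of horizons $T_N,\tilde T_N>N$, and let $\Delta S$ be the difference between the corresponding solutions. By (16), Lemma 4 applies. Lemma 1(a) and (11) give

$$c|\Delta S_t|^2\le V(\Delta S_t)^++C|\Delta X_{t-1}|^2,\qquad\Delta X_t=P\Delta X_{t-1}+\Delta W_t.$$

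Starting from $\Delta X_{-1}=0$, induction shows that $\Delta S_t\to0$ in probability for every $t$.

Thus $S^T_t$ is Cauchy in probability as $T\to\infty$. It is bounded in $L^2$, so it converges in $L^1$ to some $S_t$. By the conditional Fatou lemma, the limit satisfies (16) for all $t$. Convergence in $L^1$ preserves (12), the first equation of (11), and the recursion $W_t=Hz_t+GE_tW_{t+1}$. Since the limit is mean-square bounded, this recursion yields the series in (11). The limit is therefore an equilibrium.

**Part 2** (Uniqueness). Let $\Delta S$ be the difference between two equilibria, possibly with different initial states. Lemma 4, applied to this fixed pair, gives $V(\Delta S_t)\le0$ almost surely for all $t$. Put $L_t=-V(\Delta S_t)\ge0$. By Lemma 1(d),

$$L_t+c|\Delta S_t|^2\le C|\Delta\xi_t|^2.$$

By Lemma 2 and (20),

$$0\le E_tL_{t+1}\le L_t-c|\Delta\xi_t|^2\le\rho L_t.$$

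It follows that $|\Delta S_t|^2\le CL_t$ and $E_0L_t\le\rho^tL_0$. Lemma 1(a) gives $L_0\le C|\Delta X_{-1}|^2$. Hence

$$E_0|\Delta S_t|^2\le C\rho^t|\Delta X_{-1}|^2. \tag{22}$$

Taking $\Delta X_{-1}=0$ proves uniqueness. ∎

**Proof of Proposition 2.** Part (i) is (22).

For (ii), note that the continuation of an equilibrium from date $t$ is the unique equilibrium of the economy that starts at $t$. So (16) gives

$$E_t|S_{t+j}|^2\le C\big(\rho^j|X_{t-1}|^2+U_t\big),\qquad j\ge0. \tag{23}$$

Consider the deterministic system (11)–(12) with $w\equiv0$. Let $F$ map $X_{-1}$ to its equilibrium value of $X_0$. Then $F(0)=0$, and by (22) the iterate $F^j$ has Lipschitz constant at most $C_4\rho^{j/2}$, for some $C_4\ge1$.

From date $t$ on, let $\Delta S$ be the difference between the actual equilibrium and this deterministic one, both started at $X_{t-1}$. The difference satisfies (11) and (20), and $\Delta S_t\in\mathcal J$. For any $m\ge1$, Lemma 2 and (23) give

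$$c|\Delta S_t|^2\le V(\Delta S_t)\le E_tV(\Delta S_{t+m})+CmU_t\le C\big(\rho^m|X_{t-1}|^2+mU_t\big).$$

So $d_t=X_t-F(X_{t-1})=\Delta W_t+w_t$ satisfies

$$|d_t|\le C\big(\rho^{m/2}|X_{t-1}|+\sqrt{mU_t}\big).$$

Now write

$$X_t=F^{t+1}(X_{-1})+\sum_{j=0}^t\big[F^{t-j}(X_j)-F^{t-j}(F(X_{j-1}))\big].$$

This gives $|X_t|\le Z_t$ for $t\ge-1$, where $Z_{-1}=C_4|X_{-1}|$ and $Z_t=\sqrt\rho\,Z_{t-1}+C_4|d_t|$. Therefore

$$Z_t\le\big(\sqrt\rho+C\rho^{m/2}\big)Z_{t-1}+C\sqrt{mU_t}.$$

Fix $m$ large enough that the coefficient on $Z_{t-1}$ is below one, and iterate. This bounds $X_t$, and (23) with $j=0$ bounds $z_t$. Undoing the change of variables adds at most $C\sqrt{U_t}$. With bounded shocks, $U$ can be taken constant.

For (iii), $w_t$ is a Borel function of $\omega_t$. Iterate (17) from $v=0$. The date-$t$ component of each iterate is a Borel function of $(X_{-1},\omega_0,\dots,\omega_t)$, which depends on the probability space only through the transition kernel. The iterates converge geometrically in $L^2$, and so almost surely.

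When $(X_{-1},\omega_0)$ is nonrandom, the resulting values of $(X_0,z_0)$ are nonrandom too. They converge to a limit $\Gamma^T(X_{-1},\omega_0)$, which by the proof of Proposition 1 converges as $T\to\infty$ to a limit $\Gamma(X_{-1},\omega_0)$. These pointwise limits are Borel. Substituting a random initial condition into the same iterates gives $(X_0,z_0)=\Gamma(X_{-1},\omega_0)$ almost surely. Apply this to the continuation from date $t$, and undo the change of variables. ∎

### A.4 The New Keynesian Model

**Proof of Proposition 3.** Let $y_t=x_t/\sigma$ and $z_t=p_t+y_t$. Then (2) is (5). The Phillips curve and the shadow rate become

$$\beta E_tp_{t+1}-(1+\beta+k)p_t+p_{t-1}+kz_t+u_t=0,$$

$$s_t=\nu_t+\phi_yz_t+(\phi_p-\phi_y)p_t+\phi_\pi\pi_t. \tag{24}$$

Let $\lambda\in(0,1)$ solve $(1-\lambda)(1-\beta\lambda)=k\lambda$. The stable solution of the Phillips curve is

$$p_t=\lambda p_{t-1}+\lambda\sum_{j\ge0}(\beta\lambda)^jE_t(kz_{t+j}+u_{t+j}). \tag{25}$$

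With $X_t=(p_t,s_t)$, Assumption 2 holds with lower triangular $P$ and $G$, whose diagonals are $(\lambda,0)$ and $(\beta\lambda,0)$.

**Part 1** (Statement (i)). Take a finitely supported deterministic $z$, with no shocks and $p_{-1}=0$. Then $p$, $\pi$ and $y$ decay geometrically, and $ky_t=\pi_t-\beta\pi_{t+1}$. Set $z_{-1}=y_{-1}=0$ and $d_t=z_t-z_{t-1}$. Summation by parts gives

$$-\langle z,v\rangle=\tfrac12\|d\|^2,\qquad-\langle p,v\rangle=\langle\pi,z\rangle=\tfrac12\|\pi\|^2+\langle\pi,y\rangle.$$

Both quantities are at least $\frac12\|\pi\|^2$. For the second, Cauchy–Schwarz gives $k\langle\pi,y\rangle\ge(1-\beta)\|\pi\|^2$. For the first, $d_t=\pi_t+(y_t-y_{t-1})$, and the cross term in $\|d\|^2$ is nonnegative because

$$k\sum_t\pi_t(y_t-y_{t-1})=\beta\sum_t(\pi_t-\pi_{t+1})^2+(1-\beta)\sum_t\pi_t(\pi_t-\pi_{t+1})\ge0.$$

Since $0\le\phi_y\le\phi_p$, equation (24) yields

$$\langle v,v-Kz\rangle\ge\|v\|^2+\tfrac{\phi_p}2\|\pi\|^2-\phi_\pi\|\pi\|\,\|v\|\ge c\big(\|v\|^2+\|\pi\|^2\big).$$

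The last step uses $\phi_\pi^2<2\phi_p$. Finally, $|z_0|=|\pi_0+y_0|\le(1+2/k)\|\pi\|$. This proves (8).

With flexible prices, $p=z$, the matrix $P$ is nilpotent and $G=0$. The same calculation applies with $y=0$.

**Part 2** (Existence in statement (ii)). Replace $z_t$ by $z_t-h_t$, so that $E_tz_{t+1}-z_t=i_t-\bar r$. For bounded $z$, (25) expresses $p$ as $\mathcal Pz$ plus a bounded exogenous process. The linear operator $\mathcal P$ preserves order, and its supremum norm is at most $k\lambda/[(1-\lambda)(1-\beta\lambda)]=1$. By (24),

$$s_t-\bar r=\phi_yz_t-(\mathcal Qz)_t+q_t,$$

where $q$ is bounded and exogenous, and

$$(\mathcal Qz)_t=(\phi_y-\phi_p-\phi_\pi)(\mathcal Pz)_t+\phi_\pi(\mathcal Pz)_{t-1},\qquad(\mathcal Pz)_{-1}=0.$$

The operator $\mathcal Q$ preserves order and has norm at most $\phi_y-\phi_p$. Bounded equilibria are exactly the bounded fixed points of

$$(\mathcal Tz)_t=\min\Big\{E_tz_{t+1}+\bar r,\ \frac{E_tz_{t+1}+(\mathcal Qz)_t-q_t}{1+\phi_y}\Big\}.$$

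The map $\mathcal T$ preserves order and is continuous under bounded almost sure convergence. It maps the ball $\{\|z\|_\infty\le Z\}$ into itself whenever $Z\ge\|q\|_\infty/\phi_p$. Iterating from the constants $Z$ and $-Z$ gives a greatest fixed point $z$ and a least fixed point $\tilde z$ in that ball.

**Part 3** (Uniqueness in statement (ii)). Since $Z$ can be arbitrarily large, it suffices to show that $\Delta z=z-\tilde z\ge0$ vanishes. Suppose instead that $M=\|\Delta z\|_\infty>0$, and put $\gamma=\phi_pM/(2\phi_y)$. Let $\bar\imath$ be an upper bound on the interest rate $i_t$ associated with $z$. Whenever $\Delta z_t>M-\gamma$,

$$\Delta s_t\ge\phi_y(M-\gamma)-(\phi_y-\phi_p)M=\phi_pM/2.$$

On that event,

$$E_t\Delta z_{t+1}-\Delta z_t=\Delta i_t\ge\min\{i_t,\phi_pM/2\}\ge a\,i_t$$

for a constant $a>0$, because $i_t\le\bar\imath$.

Take $\epsilon\in(0,\gamma)$ and a date $t_0$ at which the event $\{\Delta z_{t_0}>M-\epsilon\}$ has positive probability. Condition on this event. Let $\tau$ be the first $t\ge t_0$ with $\Delta z_t\le M-\gamma$, and let $t_1=t_0+m$. Optional stopping gives

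$$M-\epsilon+aE\sum_{t_0\le t<\tau\wedge t_1}i_t\ \le\ E\,\Delta z_{\tau\wedge t_1}\ \le\ M-\gamma\Pr(\tau\le t_1).$$

Combining this with the Euler equation,

$$m\bar r-2Z\ \le\ E\sum_{t_0\le t<t_1}i_t\ \le\ \frac\epsilon a+\frac{m\bar\imath\epsilon}\gamma.$$

Choosing $m>2Z/\bar r$ and then $\epsilon$ small gives a contradiction.

When $\phi_\pi=0$, every $\phi_x\ge0$ falls under (i) or (ii). Proposition 2(ii) then gives the final claim. ∎

**Proof of Proposition 4.** Let $z_t=p_t+x_t/\sigma-h_t$. In any solution with bounded $\pi$ and $x$, the forecast errors $z_{t+1}-E_tz_{t+1}$ are bounded by some $\Lambda>0$. Their partial sums $M_j$ from any date $t$ satisfy $M_j/j\to0$ almost surely, and

$$z_{t+j}=z_t+\sum_{l<j}(i_{t+l}-\bar r)+M_j. \tag{26}$$

If $p$ is bounded, the solution is the equilibrium of Proposition 3. By (26), the time average of $i_t$ tends to $\bar r$, so $i_t>0$ infinitely often.

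Suppose $p$ is unbounded. By (2), $i$ is bounded, so by (3), $p$ is bounded above. Thus $z$ is unbounded below. Since $s_t-\phi_pz_t$ is bounded, there is $R_1$ such that $i_t=0$ whenever $z_t\le-R_1$. The Azuma–Hoeffding inequality gives, for large $R_2$ and every $t$,

$$\Pr\big(M_j-j\bar r\ge R_2\text{ for some }j\ge1\ \big|\ \mathcal F_t\big)\le\sum_{j\ge1}e^{-(R_2+j\bar r)^2/(2j\Lambda^2)}\le\tfrac12.$$

Choose $t$ with $\Pr(z_t<-R_1-R_2)>0$. With positive probability, $z_t<-R_1-R_2$ and $M_j-j\bar r<R_2$ for all $j$. On that event, induction in (26) gives $z_{t+j}\le-R_1$ and $i_{t+j}=0$ for all $j$. Hence $p_{t+j}/j\to-\bar r$. ∎

**Proof of Proposition 5.** Let $\mathbf p_t$ be the vector of sectoral prices. Define

$$\mathsf N=\operatorname{diag}(\kappa_j)\big[\eta I+(\sigma-\eta)\mathbf 1a'\big],\qquad\mathsf D=\operatorname{diag}(a_j/\kappa_j).$$

The Phillips curves read

$$\boldsymbol\pi_t=\beta E_t\boldsymbol\pi_{t+1}+\mathsf N(\mathbf 1z_t-\mathbf p_t)+\mathbf u_t.$$

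The matrix $\mathsf{DN}=\eta(\operatorname{diag}(a)-aa')+\sigma aa'$ is symmetric and positive definite. So $\mathsf N$ has a $\mathsf D$-orthonormal basis of eigenvectors $b_m$, with eigenvalues $k_m>0$. In that basis the system splits into one-sector Phillips curves with slopes $k_m$, driven by $(b_m'\mathsf D\mathbf 1)z_t$. Assumption 2 follows.

Since $\mathsf{DN}\mathbf 1=\sigma a$, the response of $p_t=a'\mathbf p_t$ to $z$ is a combination of the one-sector responses with weights $k_m(b_m'\mathsf D\mathbf 1)^2/\sigma$. These weights are nonnegative and sum to $\mathbf 1'\mathsf{DN}\mathbf 1/\sigma=1$. Thus $K$ and $\mathcal P$ are convex combinations of their one-sector versions. Convex combinations preserve (8) and the properties of $\mathcal P$ used in the proof of Proposition 3. ∎

### A.5 The Examples

**Proof of Observation 1.** For a sequence $\theta_t\in[0,1]$, consider the deterministic linear system

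$$\pi_t=\beta\pi_{t+1}+ky_t,\qquad y_t=y_{t+1}+\pi_{t+1}-\theta_t\hat s_t,\qquad\hat s_t=\phi_pp_t+\phi_\pi\pi_t+\phi_yy_t. \tag{27}$$

With $a_t=(p_{t-1},\pi_t,y_t)$, it can be written as $a_t=B(\theta_t)a_{t+1}$. The matrix $B$ is continuous in $\theta$ and $\phi_p$. I first construct a nonzero solution that has $p_{-1}=0$ and converges to zero.

The matrix $B(0)$ does not depend on $\phi_p$. It acts on $(\pi,y)$ by the positive matrix

$$\begin{pmatrix}\beta+k&k\\1&1\end{pmatrix}.$$

Its eigenvalues are $1$, this block's Perron root $\mu>1$, and $\beta/\mu$. Hence $\mu^{-j}B(0)^ja\to\ell(a)\hat a$. Here $\ell$ is a combination of the $\pi$ and $y$ coordinates with positive weights, and $\ell(\hat a)=1$. The eigenvector $\hat a$ has positive coordinates $\hat\pi$ and $\hat y$, and its first coordinate is $-\mu\hat\pi/(\mu-1)<0$.

When $\phi_p=0$, the matrix $B(1)$ acts on $(\pi,y)$ with eigenvalues reciprocal to the roots of

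$$\Pi(\zeta)=(1-\beta\zeta)(1+\phi_y-\zeta)+k(\phi_\pi-\zeta).$$

By (4), these roots are not real. The sequence $\ell(B(1)^m\hat a)$ starts at one and is the real part of a geometric sequence with nonreal ratio, so it is negative for some $m$. Fix this $m$. By continuity, $\ell(B(1)^m\hat a)<0$ for all sufficiently small $\phi_p>0$.

For such a $\phi_p$, the equation $(1-\zeta)\Pi(\zeta)=k\phi_p\zeta$ has a root $\zeta\in(0,1)$, as a comparison of its two sides at $0$ and $1$ shows. Put

$$a^*=\big(1,\ \zeta-1,\ (\zeta-1)(1-\beta\zeta)/k\big).$$

Then $\zeta^ta^*$ solves (27) with $\theta\equiv1$, and $\ell(a^*)<0$.

Let $\theta_t=\theta$ for $j$ periods, $1$ for the next $m$ periods, $\theta$ for another $j$ periods, and $1$ thereafter. The solution that continues as $a^*,\zeta a^*,\dots$ from date $2j+m$ has

$$a_0=B(\theta)^jB(1)^mB(\theta)^ja^*.$$

At $\theta=1$, the first coordinate of $a_0$ is positive. At $\theta=0$,

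$$\mu^{-2j}a_0\to\ell(a^*)\,\ell\big(B(1)^m\hat a\big)\,\hat a\qquad\text{as }j\to\infty,$$

so the first coordinate is negative for large $j$. For such a $j$, some $\theta\in(0,1)$ gives $p_{-1}=0$.

Scale this solution so that $|\hat s_t|<\bar r$ for all $t$. When $\theta_t=1$, set $\nu_t=\bar r$. At the finitely many other dates, use the intermediate value theorem to choose $\nu_t$ with

$$(\nu_t+\hat s_t)^+-\nu_t^+=\theta_t\hat s_t.$$

Set $r_t=\nu_t^+$ and $u_t=0$. Then $p=x=0$ with $i_t=r_t$ is an equilibrium. So is the nonzero solution of (27), with $x_t=\sigma y_t$ and $i_t=r_t+\theta_t\hat s_t$. ∎

**Proof of Observation 2.** With flexible prices, $E_tp_{t+1}-p_t=i_t-r_t$. A deterministic solution is determined by $p_{-1}$ and $p_0$. Suppose two bounded solutions have $\Delta p_{-1}=0$ and $\Delta p_0>0$. By induction, $\Delta\pi_t\ge0$ and $\Delta s_t\ge\phi_p\Delta p_0$ for all $t$. So

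$$\Delta\pi_{t+1}=\Delta i_t\ge\min\{i_t,\phi_p\Delta p_0\},$$

where $i_t$ belongs to the higher solution. The time average of $i_t$ tends to $\bar r>0$, so the right side is not summable. This contradicts the boundedness of $\Delta p$.

Now let $\phi_p<\phi_\pi-\frac12$. The equation $(1-\zeta)(\phi_\pi-\zeta)=\phi_p\zeta$ then has a root $\zeta\in(\frac12,1)$. Start the economy in a low state with $r_t=\nu_t=0$, which persists each period with probability $q=(1-\zeta)/\zeta$. After it ends, $r_t=\nu_t=\bar r$ forever. Let $p_{-1}=0$. For any $a\ge0$, set

$$p_t=-a(2\zeta)^t\ \text{ in the low state},\qquad p_t=\zeta p_{t-1}\ \text{ afterward}.$$

In the low state, $s_t\le0$, so $i_t=0=r_t$. Also $E_tp_{t+1}=\zeta(1+q)p_t=p_t$, so the Fisher equation holds. Afterward, the choice of $\zeta$ gives $s_t=\bar r+(\zeta-1)p_t>0$, and the Fisher equation holds again.

The low state ends almost surely, and $q(2\zeta)^2=4\zeta(1-\zeta)<1$. Hence $p_t\to0$ almost surely and in mean square for every $a\ge0$. ∎
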